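# EXCEPTIONAL SURGERY CURVES WITHOUT NORMAL FORMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact orientable 3-manifold whose boundary is empty or a union of tori. Lackenby proved that, under hypotheses on their exteriors, only finitely many knots in $M$ have an exceptional or norm-reducing surgery at distance more than one from the meridian, and that an algorithm finds them. We give a short proof. A refinement of Thurston's Euler class inequality shows that such a knot can be isotoped off decomposing surfaces chosen on homological grounds alone. The surfaces can therefore be fixed before the knot is known, and they need not be put into any normal form.

## 1. Introduction

Take a knot $L$ in $S^3$ and an unknotted curve that does not link it algebraically, and twist $L$ along a disc spanning that curve. In how many ways can this lower the genus of $L$? Lackenby [10] showed that if $L$ is not a satellite and at least two full twists are made, then there are finitely many ways, and they can be listed. He deduced this from a general theorem on Dehn surgery. Our purpose is to give that theorem a short proof.

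Let $M$ be a compact connected orientable 3-manifold whose boundary is empty or a union of tori. For a knot $K$ in $M$, write $X=M-\mathrm{int}\,\mathcal N(K)$ and $T=\partial\mathcal N(K)$. Let $\mu$ be the meridian slope on $T$, let $X(\sigma)$ be the Dehn filling along a slope $\sigma$, and let $\Delta$ denote the distance between slopes. 'Atoroidal' means that every incompressible torus is boundary-parallel.

**Definition 1.1.** A slope $\sigma\ne\mu$ is *exceptional* if $X(\sigma)$ is reducible, or is a solid torus, or if the core of the filling has finite order in $\pi_1(X(\sigma))$. It is *norm-exceptional* if some class in $H_2(X,\partial M)$ has larger Thurston norm than its image in $H_2(X(\sigma),\partial X(\sigma))$.

**Theorem 1.2.** (Lackenby, Theorem 1.4 of [10]) *Fix $M$, and consider the pairs $(K,\sigma)$ such that*

- *$X$ is irreducible and atoroidal, and $H_2(X,\partial M)\neq0$;*
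- *$\sigma$ is exceptional or norm-exceptional, and $\Delta(\sigma,\mu)>1$.*

*Up to ambient isotopy there are only finitely many such pairs. An algorithm finds them all from a triangulation of $M$.*

By an argument of Gabai [5], $K$ is the core of a solid torus at the end of a sequence of sutured manifold decompositions of $M$. That sequence depends on $K$. Most of [10] is spent normalising it with respect to a handle structure and controlling the handle structures that result. Li's recent finiteness theorem for singular orbits of pseudo-Anosov flows [12] also goes through a normal form.

We choose the surfaces first and move the knot. At each stage there are finitely many possibilities for the rational homology class of $K$. For each of them we take an arbitrary taut decomposition along a homologically non-trivial surface having zero intersection number with that class. The main step, Proposition 4.1(b), allows us to isotope $K$ off this surface. We obtain a finite tree of decompositions in which every pair $(K,\sigma)$ appears.

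We use no result of [10]. From sutured manifold theory we quote three theorems of Gabai and Scharlemann: taut decompositions exist, tautness pulls back, and hierarchies terminate. Lackenby's normal form also yields a universal list of tangles from which the $\sigma$-cables of the knots can be assembled (Theorems 1.5 and 1.6 of [10]). We do not recover those further statements.

Several ideas are borrowed. Lemma 4.4 is Gabai's argument. The index of a surface and the modifications in Section 6 are adapted from Scharlemann's parameterising surfaces (Section 7 of [14]). Proposition 4.1(a) is a weak form of Lackenby's inequality in [9], and is reproved here. Lemma 6.4 is a sutured version of Thurston's inequality [15]; see Cigna [2] for Euler classes of hierarchies. The vector fields of Section 5, and the principle that a taut decomposition makes an Euler class extremal, appear in Juhász's work [7, 8]. Comparing the two ways of decomposing a sutured solid torus is also central to Yazdi's paper [18]. Agol and Zhang [1] show that the guts of a homology class do not depend on the choice of surfaces, which is close in spirit to Proposition 4.1(b).

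## 2. An algorithm that lists the curves and slopes

All manifolds are compact and oriented, and corners are rounded. A *sutured manifold* is a 3-manifold $N$ whose boundary is divided into subsurfaces $R_+$ and $R_-$ by a union $\gamma$ of disjoint simple closed curves, the *sutures*. We give $M$ the structure with $R_-=\partial M$.

A *surface* in $N$ is properly embedded and transversely oriented, with boundary transverse to $\gamma$. It may be disconnected or empty. Cutting $N$ along a surface $S$ gives a sutured manifold $N_S$. The copy $S_+$ of $S$ whose normal points out of $N_S$ is added to $R_+$, and the other copy $S_-$ is added to $R_-$.

A disc disjoint from $\gamma$ is *trivial*. We call $S$ *clean* if no component is a sphere or a trivial disc, and no curve of $\partial S$ bounds a disc in $R_\pm$. The *index* of $S$ is
$$i(S)=\tfrac12|\partial S\cap\gamma|-\chi(S).$$
It is non-negative when $S$ is clean.

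**Definition 2.1.** A finite non-empty set $\mathcal S$ of clean surfaces in $N$ is *complete* if the following holds. Every non-injective homomorphism $k\colon H_2(N,\partial N)\to\mathbb Z$ that satisfies $|k(S)|\le i(S)$ for all $S\in\mathcal S$ vanishes on some member of $\mathcal S$.

A single clean surface of index zero forms a complete set, and a complete set stays complete when clean surfaces are added. Completeness is decidable by integer linear algebra, since only finitely many vectors $(k(S))_{S\in\mathcal S}$ have to be considered.

**Definition 2.2.** A *search tree* for $N$ is a finite rooted tree of sutured manifolds, with root $N$, of the following kind. Each leaf is a union of balls with one suture each. Every other vertex $W$ is equipped with a complete set $\mathcal S$, and its children are the manifolds $W_S$ for $S\in\mathcal S$.

The algorithm has four steps. It uses the standard procedures for recognising balls, solid tori, irreducibility and atoroidality, for which see [19].

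*Step 1.* If $M$ is reducible, is a solid torus, or has $b_1(M)=0$, output the empty list and stop.

*Step 2.* Compute the Thurston norm $x$ on $H_2(M,\partial M;\mathbb R)$, using [16]. It is the maximum of finitely many integral linear functions [15]. So we can divide this space into finitely many rational polyhedral cones that meet along faces, contain no lines, and on each of which $x$ is linear. Faces also count as cones. For each non-zero cone $P$, choose an integral class $y_P$ in its relative interior.

*Step 3.* Find a search tree for $M$ whose complete set at the root contains a representative $S_P$ of each $y_P$. To do so, run through all finite trees of decompositions realised in subdivisions of the triangulation, checking each in turn. Lemma 4.2 shows that this search ends. For each solid torus component of each vertex, record its core and the slope of its sutures.

*Step 4.* Discard the recorded pairs that fail the conditions of Theorem 1.2. As in [10], these conditions are decidable, and only two need comment. First, if $H_2(X,\partial M)\neq0$ and $X(\sigma)$ is irreducible, then $X(\sigma)$ is Haken. Its group is torsion-free [6] and has soluble word problem [17], so we can decide whether the core has finite order. Second, if $\sigma$ is not exceptional, we compute the norm balls of $X$ and $X(\sigma)$ by [16] and compare them on $H_2(X,\partial M)$. (By Theorems 3.1 and 3.2, the norm on this group is the restriction of the norm on $H_2(X,\partial X)$.)

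Theorem 1.2 follows once we know that the algorithm stops and that it records every pair, up to isotopy, at least once.

## 3. What is needed from sutured manifold theory

A surface is *incompressible* if each component is $\pi_1$-injective. A sutured manifold $N$ is *taut* if it is irreducible, and $R_+$ and $R_-$ are incompressible, are norm-minimising in $H_2(N,\gamma)$ and have no sphere components. The last clause only excludes balls without sutures, which cutting along a clean surface never creates.

Every closed 3-manifold that we decompose will have $b_1>0$, and we assume this throughout. A taut $N$ with $H_2(N,\partial N)=0$ is then a union of balls with one suture each.

A surface is *admissible* if it is clean and incompressible. An incompressible surface with no spheres and no trivial discs is automatically clean, since a null-homotopic boundary curve must bound a disc component.

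A clean surface $S$ is a *splitting surface* if $N_S$ is taut. A *taut sequence* is a sequence of decompositions
$$N=N_1\xrightarrow{S_1}N_2\xrightarrow{S_2}\cdots\xrightarrow{S_{n-1}}N_n$$
along splitting surfaces. It is a *hierarchy* if $N_n$ is a union of balls.

**Theorem 3.1.** (Theorem 3.6 of [14]; see also Theorem 2.3 and Lemma 2.1 of [11]) *If $S$ is a splitting surface for $N$, then $N$ is taut and $S$ is incompressible. If moreover $\gamma=\emptyset$ and $\partial N$ is empty or a union of tori, then $i(S)$ is the Thurston norm of $[S]\in H_2(N,\partial N)$.*

For the rest of this section, $T$ is either empty or a torus component of $R_-$, which all surfaces must avoid. In Gabai's language it is a toral suture. The group $H_2(N,\partial N-T)\cong H^1(N,T)$ injects into $H_2(N,\partial N)\cong H^1(N)$.

**Theorem 3.2.** (Theorems 2.5 and 2.6 of [14]) *If $N$ is taut, then each class in $H_2(N,\partial N-T)$ is represented by a splitting surface $S$ disjoint from $T$. We may arrange that any component of $N_S$ meeting one of $S_+$ and $S_-$ meets both.*

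For the last sentence, take $S$ with the fewest components. If a component of $N_S$ met only $S_+$, say, then the adjacent components of $S$ would together be null-homologous. By Theorem 3.1 they could be omitted.

A *product disc* is a disc meeting $\gamma$ twice. A *product annulus* is a clean annulus with one boundary curve in $R_+$ and the other in $R_-$. Both have index zero.

**Theorem 3.3.** (Gabai, Section 4 of [4]) *There is a complexity $c(N)$ for taut sutured manifolds, with values in a well-ordered set, which has the following property. From any taut $N$ there is a taut sequence along product discs and product annuli disjoint from $T$, ending in a manifold $W$, such that $c(W_S)<c(N)$ for every homologically non-trivial splitting surface $S$ in $W$ that is disjoint from $T$.*

This is the theorem by which Gabai's hierarchies terminate. Here $c$ is his reduced complexity. To obtain $W$, cut along a maximal family of disjoint non-parallel product discs and annuli, and then cut the product components down to balls. The inequality comes from Steps 2 and 3 in the proof of Theorem 4.2 of [4]. It is stated explicitly as the last lemma of Section 2 of [13]; see also Section 3 of [3].

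**Corollary 3.4.** *Let $N$ be taut and let $z\in H_2(N,\partial N-T)$. There is a taut sequence along surfaces disjoint from $T$, with $[S_1]=z$ and $H_2(N_n,\partial N_n-T)=0$. Each component of $N_n$ either is a component of $N$ or meets both $R_+$ and $R_--T$.*

*Proof.* Apply Theorems 3.2 and 3.3 alternately. After the first step, use non-zero classes for as long as there are any. The complexity falls in each round, so the process stops. The last assertion is preserved by the surfaces of Theorem 3.2. It is also preserved by a product disc or annulus, each copy of which abuts a suture. $\square$

In particular, every taut sutured manifold has a hierarchy.

## 4. Proof of the main theorem

Let $K$ be a knot in the interior of $N$. For a surface $Q$, let $w(Q)$ be the least number of points in which $Q$ meets a transverse knot isotopic to $K$ in $N$.

A taut sequence *isolates* $K$ if it ends in a union of balls and one solid torus $V$, where $K$ is the core of $V$ and the slope of the sutures of $V$ has distance at least two from the meridian. The following result is proved in Sections 5 and 6.

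**Proposition 4.1.** *Suppose that a taut sequence from $N$, with first surface $S_1$, isolates $K$.*

(a) *Every admissible surface $Q$ in $N$ satisfies $w(Q)\le i(Q)$.*

(b) *Every splitting surface $S$ with $[S]=[S_1]\in H_2(N,\partial N)$ satisfies $w(S)=0$.*

(c) *Suppose that $\gamma=\emptyset$ and $\partial N$ is empty or a union of tori. Then there is a linear function $e$ on $H_2(N,\partial N;\mathbb R)$ such that $e(S_1)=-i(S_1)$, and $|e(Q)|+w(Q)\le i(Q)$ for every admissible $Q$.*

We first check that the algorithm stops.

**Lemma 4.2.** *Every taut sutured manifold has a search tree. The tree sought in Step 3 exists.*

*Proof.* We use induction on $c(N)$, with $T=\emptyset$. A product disc or annulus forms a complete set on its own. So it is enough to find a search tree for the manifold $W$ of Theorem 3.3.

If $H_2(W,\partial W)=0$, then $W$ is a leaf. Otherwise, choose splitting surfaces $F_1,\dots,F_b$ representing a basis of this free abelian group. Only finitely many homomorphisms $k$ satisfy $|k(F_j)|\le i(F_j)$ for all $j$. For each of them that is not injective, choose a splitting surface representing a non-zero element of its kernel. These surfaces and the $F_j$ form a complete set. Each child has complexity less than $c(N)$, and so has a search tree.

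If $M$ passes Step 1, then it is taut. Take a search tree for $M$, add at the root a splitting surface for each $y_P$, and attach search trees to the new children. $\square$

For the rest of this section, fix a pair $(K,\sigma)$ as in Theorem 1.2, and let $T=\partial\mathcal N(K)$. Since $H_2(X,\partial M)\ne0$, the irreducible manifold $X$ is neither a solid torus nor $T\times I$. Also $M\neq S^3$, so $K$ lies in no ball in $M$.

Let $N\subset M$ be a sutured manifold containing $\mathcal N(K)$ in its interior. Write $N^\circ=N-\mathrm{int}\,\mathcal N(K)$, with $T$ added to $R_-$, and write $N^\circ(\tau)$ for its Dehn fillings. The exact sequence of the triple $(N,N^\circ,\partial N)$ gives an identification
$$H_2(N^\circ,\partial N)=\{z\in H_2(N,\partial N): z\cdot K=0\}.$$
In particular, $b_1(M)>0$.

**Definition 4.3.** We call $N$ a *trap* if

(i) $N^\circ$ is taut, and its components are $\pi_1$-injective in $X$;

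(ii) the component of $N^\circ$ containing $T$ is not a copy of $T\times I$ without sutures;

(iii) either $N^\circ(\sigma)$ is not taut, or the core of the filling has finite order in its fundamental group.

The manifold $M$ satisfies (i) and (ii). It is a trap when $\sigma$ is exceptional.

**Lemma 4.4.** *Let $N$ be a trap, and let $z\in H_2(N,\partial N)$ satisfy $z\cdot K=0$. Then $N$ is taut, and some taut sequence with $[S_1]=z$ isolates $K$, the sutures of $V$ having slope $\sigma$. If zero is the only such class $z$, then $N$ itself consists of $V$ and some balls.*

*Proof.* Apply Corollary 3.4 to $N^\circ$ and $z$, making no cuts if $H_2(N^\circ,\partial N)=0$. The final manifold consists of balls and a component $Z\supset T$ with $H^1(Z,T)=0$. Then $H^1(Z)$ injects into $H^1(T)$. So $b_1(Z)\le2$, and $\partial Z$ has total genus at most two. As $Z$ is irreducible, $\partial Z$ contains no sphere. Also $\partial Z\ne T$, for otherwise $Z=X$, whereas $H^1(X,T)\cong H_2(X,\partial M)\ne0$. Hence $\partial Z$ consists of $T$ and one other torus $T'$.

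The torus $T'$ is incompressible in $Z$, because $Z$ is irreducible and is not a solid torus. By Theorem 3.1 and (i), it is incompressible in $X$. So, after being pushed into $Z$, it is parallel to a component of $\partial X$. If the product region lay on the side away from $T$, then $(X,T)$ would be homeomorphic to $(Z,T)$, contradicting $H^1(X,T)\neq0$. Therefore $Z\cong T\times I$. By (ii) and Corollary 3.4, $T'$ carries sutures. They are essential in $T'$, since $Z$ is taut. Let $\rho$ be their slope.

For any slope $\tau\ne\rho$, the filling $Z(\tau)$ is a taut solid torus. Fill the whole sequence along $\tau$, and apply Theorem 3.1 from the end backwards. Every manifold in the filled sequence is taut and every surface is incompressible. So $N^\circ(\tau)$ is taut, and the core of the filling has infinite order in it. By (iii), $\rho=\sigma$. Taking $\tau=\mu$ gives the required sequence. $\square$

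**Lemma 4.5.** *Suppose that $N$ satisfies* (i), *and let $S$ be a splitting surface for $N$ disjoint from $\mathcal N(K)$. Then $N_S$ satisfies* (i) *and* (ii). *If $N$ is a trap, then so is $N_S$.*

*Proof.* Since $N_S$ is taut and $K$ lies in no ball, $N_S^\circ$ is irreducible. The torus $T$ is incompressible in it. The surfaces $R_\pm$ remain incompressible and norm-minimising when $\mathcal N(K)$ is removed. So $N_S^\circ$ is taut. It is $\pi_1$-injective in $N^\circ$ by Theorem 3.1, which gives (i). Condition (ii) holds because a solid torus without sutures is not taut.

Suppose that $N_S$ fails (iii). By Theorem 3.1, $N^\circ(\sigma)$ is then taut and $N_S^\circ(\sigma)$ is $\pi_1$-injective in it. So $N$ fails (iii) too. $\square$

The next lemma supplies a first trap in the norm-exceptional case.

**Lemma 4.6.** *Suppose that $\sigma$ is norm-exceptional. Then $M$ is taut. For some cone $P$ of Step 2, the manifold $M_{S_P}$ is a trap after an isotopy of $K$.*

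*Proof.* For a class $u$ with $u\cdot K=0$, let $x_\sigma(u)$ be the norm of its image in $X(\sigma)$. Let $z$ be a class whose norm drops under the filling. Represent it by a splitting surface $S_1$ for $X$, as in Theorem 3.2. Then $i(S_1)>x_\sigma(z)$, so by Theorem 3.1 the manifold $M_{S_1}^\circ(\sigma)$ is not taut. Conditions (i) and (ii) hold for $M_{S_1}$ by Theorems 3.1 and 3.2, so it is a trap.

By Lemma 4.4 and Theorem 3.1, $M$ is taut, and a taut sequence from $M$ beginning with $S_1$ isolates $K$. Take $e$ from Proposition 4.1(c). Splitting surfaces in $M$ realise the norm, so
$$|e|\le x,\qquad -e(z)=x(z)>x_\sigma(z).$$

Let $P$ be the cone with $z$ in its relative interior. On $P$ the function $x+e$ is linear and non-negative, and it vanishes at $z$. Hence it vanishes on all of $P$. If $Q$ is any splitting surface with $[Q]\in P$, then $|e(Q)|=i(Q)$, and so $w(Q)=0$. It follows that every $u\in P$ satisfies $u\cdot K=0$ and $x_\sigma(u)\le x(u)$.

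Thus $x-x_\sigma$ is concave and non-negative on $P$, and positive at $z$. It is therefore positive throughout the relative interior, and in particular at $y_P$. The surface $S_P$ is a splitting surface, by Theorem 3.1 applied from the leaves of the tree backwards. So we may isotope $K$ off $S_P$. By Lemma 4.5, $M_{S_P}$ satisfies (i) and (ii). Since $i(S_P)=x(y_P)>x_\sigma(y_P)$, Theorem 3.1 gives (iii). $\square$

*Proof of Theorem 1.2 using Proposition 4.1.* By Lemmas 4.4 and 4.6, the existence of $(K,\sigma)$ implies that $M$ passes Step 1. By Lemma 4.2, Step 3 produces a finite tree, which does not depend on $(K,\sigma)$. By Theorem 3.1, every surface in the tree is an admissible splitting surface. After an isotopy of $K$, the root or one of its children is a trap.

Among the vertices that become traps after an isotopy of $K$, let $N$ be one furthest from the root, and perform that isotopy. Define $k(z)=z\cdot K$ on $H_2(N,\partial N)$.

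Suppose that $k$ is not injective. Then $N$ is not a leaf, so it carries a complete set $\mathcal S$. Lemma 4.4 and Proposition 4.1(a) give
$$|k(S)|\le w(S)\le i(S)\qquad\text{for all }S\in\mathcal S.$$
By completeness, $k(S)=0$ for some $S\in\mathcal S$. Lemma 4.4 provides a taut sequence that isolates $K$ and has $[S_1]=[S]$. By Proposition 4.1(b), $K$ can be isotoped off $S$ within $N$. By Lemma 4.5, the child $N_S$ is then a trap, contrary to the choice of $N$.

So $k$ is injective. By Lemma 4.4, a component of $N$ is a solid torus with core $K$ and sutures of slope $\sigma$. Hence $(K,\sigma)$ is one of the finitely many pairs recorded in Step 3. $\square$

## 5. Euler numbers of surfaces

A *field* on a sutured manifold $N$ is a nowhere zero vector field $v$ with the following behaviour on $\partial N$. It points outwards on $\mathrm{int}\,R_+$ and inwards on $\mathrm{int}\,R_-$. Along $\gamma$ it is tangent to $\partial N$ and crosses from $R_-$ to $R_+$. These boundary conditions are convex. An example is the constant vertical field on a round ball sutured along its equator.

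Let $\xi=TN/\langle v\rangle$, an oriented plane bundle. Given a surface $Q$, choose a vector field $\nu$ along $\partial Q$ that is tangent to $\partial N$, positively transverse to $Q$, and tangent to $\gamma$ at the points of $\partial Q\cap\gamma$. It is nowhere parallel to $v$, so it gives a nowhere zero section of $\xi$ over $\partial Q$. Let $e_v(Q)$ be the Euler number of $\xi|_Q$ relative to this section.

The choices of $\nu$ form a convex set, so $e_v(Q)$ is well defined. It is additive over components and changes sign with the orientation of $Q$. It is unchanged by homotopies of $v$ through fields and by isotopies of $Q$. From now on, isotopies of surfaces preserve $\gamma$.

A *half-disc* for $Q$ is an embedded disc whose boundary consists of an arc in $Q$ and an arc in $\partial N-\gamma$, and which is otherwise disjoint from $Q\cup\partial N$. The second arc is its *base*.

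**Lemma 5.1.** *Let $v$ be a field on $N$.*

(a) *If $v$ is positively transverse to $Q$, then $e_v(Q)=-i(Q)$.*

(b) *For any other field $u$, the difference $e_v(Q)-e_u(Q)$ is a linear function of $[Q]\in H_2(N,\partial N)$.*

(c) *Boundary compression along a half-disc changes $e_v$ by $\pm1$. An annulus parallel into $R_\pm$ has $e_v=0$.*

(d) *If $\gamma=\emptyset$ and $\partial N$ is empty or a union of tori, then on clean surfaces $e_v(Q)$ is a linear function of $[Q]$.*

*Proof.* (a) Here $\xi|_Q\cong TQ$. Along $\partial Q$, write $v=a\nu+t$ with $a>0$ and $t$ tangent to $Q$. Then $\nu=-t/a$ in $\xi$. So $e_v(Q)$ is the sum of the indices of the zeros of a vector field on $Q$ extending $t$.

The field $t$ points out of $Q$ along $R_+$ and into $Q$ along $R_-$. At $\gamma$ it runs along $\partial Q$ from $R_-$ to $R_+$. Along each arc of $\partial Q\cap R_-$, it therefore turns once relative to the outward normal, in the same sense as a constant field on a round disc. The Poincaré–Hopf theorem gives $e_v(Q)=\chi(Q)-\frac12|\partial Q\cap\gamma|$.

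(b) By convexity, we may homotope $u$ to agree with $v$ on $\partial N$. The two plane bundles then glue to a bundle over the double of $N$. The difference $e_v(Q)-e_u(Q)$ is its Euler number on the double of $Q$.

(c) The compression takes place in a ball meeting $\partial N$ in a disc in $R_\pm$. Over this disc $\xi$ is the tangent bundle, and its flat trivialisation extends over the ball. In the disc, two oppositely directed parallel arcs of $\partial Q$ are replaced by two arcs, which each make a half turn in the same sense. So the total winding of $\nu$ changes by $\pm1$.

An annulus parallel into $R_\pm$ is homotopic, relative to its boundary, to an annulus in $R_\pm$. Over the latter, $\nu$ extends to a nowhere zero tangent field.

(d) Trivialise $\xi|_{\partial N}\cong T(\partial N)$ by translation-invariant fields. Along an essential simple closed curve, $\nu$ has zero winding in this trivialisation. So $e_v(Q)$ is the value on $[Q]$ of the relative Euler class of $\xi$. $\square$

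**Lemma 5.2.** *Let $S$ be a surface in $N$, and let $v'$ be a field on $N_S$. There is a field $v$ on $N$, positively transverse to $S$, such that*
$$e_v(Q)=e_{v'}(Q\cap N_S)\qquad\text{and}\qquad i(Q)=i(Q\cap N_S)$$
*for every surface $Q$ in general position with respect to $S$.*

*Proof.* Define $v$ near $S\cup\partial N$ so that it satisfies the boundary conditions for $N$ and is positively transverse to $S$. Cut along $S$ and round the corners. Where faces of the same sign meet, $v$ remains transverse to the boundary. Where faces of opposite sign meet, $v$ enters through one and leaves through the other, so it crosses the new suture from $R_-$ to $R_+$. The same holds near $\partial S\cap\gamma$, as one sees in the local model
$$N=\{x_3\le0\},\quad R_+=\{x_3=0,\ x_1\ge0\},\quad S=\{x_2=0\},\quad v=(1,1,x_1).$$
Thus $v$ satisfies the boundary conditions for $N_S$. By convexity, it extends over $N_S$ as a field homotopic to $v'$.

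On the thin strips and annuli $Q-N_S$, extend $\nu$ so that it is transverse to $Q$ and tangent to the parallel copies of $S$. It is nowhere parallel to $v$ there, and it supplies the boundary section for $Q\cap N_S$. This proves the first equation. For the second, each arc of $Q\cap S$ adds one to the Euler characteristic and creates two intersections with the sutures. Circles change neither. $\square$

We say that $v$ is *induced* by $v'$. By repetition, a field on the last manifold of a taut sequence induces a field on the first, which is positively transverse to $S_1$.

## 6. Modifications to a surface, and the proof of Proposition 4.1

Let $Q$ be an admissible surface in a taut sutured manifold $N$. A *modification* of $Q$ is a boundary compression along a half-disc, followed by the removal of any trivial discs. Statements about $w$ below refer to any given knot.

**Lemma 6.1.** *If $Q^*$ is a modification of $Q$, then $Q^*$ is admissible and $w(Q)\le w(Q^*)$. For every field $v$,*
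$$|e_v(Q)-e_v(Q^*)|\le i(Q)-i(Q^*).$$

*Proof.* Let $Q_1$ be the result of the boundary compression. Its components are homotopic to the pieces of $Q$ cut along an arc, so it is incompressible. Hence $Q^*$ is admissible.

Up to isotopy, $Q$ is recovered from $Q_1$ by adding a half-tube along an arc $\delta$ in $R_\pm$. This can be done in an arbitrarily thin collar of $\partial N$, so $w(Q)\le w(Q_1)$. If $Q_1$ has no trivial disc, then $Q^*=Q_1$, the index has fallen by one, and Lemma 5.1(c) finishes the proof.

Otherwise $Q_1$ has exactly one trivial disc $F$, since two would be joined by the half-tube into a trivial disc of $Q$. As $N$ is taut, $F$ is parallel to a disc $E$ in $R_\pm$. The admissible surface $Q^*$ misses the ball between them. The arc $\delta$ has an endpoint on $\partial F$, and it does not lie in $E$ because $Q$ is clean.

If only one endpoint of $\delta$ is on $\partial F$, then $Q$ is isotopic to $Q^*$. If both are, then $Q$ is the union of $Q^*$ and an annulus. This annulus is parallel, in the complement of $Q^*$, to a neighbourhood of $E\cup\delta$ in $R_\pm$. In either case $i$, $e_v$ and $w$ take the same values on $Q$ and $Q^*$. $\square$

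**Lemma 6.2.** *Let $S$ be a splitting surface for $N$. By isotopies and modifications, any admissible surface can be changed into a surface $Q$ such that $Q\cap N_S$ is admissible in $N_S$.*

*Proof.* Among all surfaces so obtained that are in general position with respect to $S$, choose $Q$ to minimise the pair $(|\partial Q\cap\partial S|,\,|Q\cap S|)$ lexicographically. Both surfaces are incompressible and $N$ is irreducible. So, by the usual innermost disc isotopy, no circle of $Q\cap S$ bounds a disc in either surface. Hence $Q\cap N_S$ is incompressible. It has no spheres, and it remains to exclude a trivial disc $F$.

Say that $\partial F$ lies in $R_+(N_S)$. By tautness, it bounds a disc $E$ there. The surface $R_+(N_S)$ is made of $S_+$ and pieces of $R_+(N)$, joined along the arcs and circles of $\partial S\cap R_+(N)$. Call these *seams*. No closed seam lies in $E$, because $S$ is clean and $R_+(N)$ is incompressible.

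If $E$ meets no seam, then either $\partial F$ is a curve of $\partial Q$ bounding a disc in $R_+(N)$, or it is a circle of $Q\cap S$ bounding a disc in $S$. Both are impossible. So an outermost seam arc $\beta$ cuts a disc $E_0$ off $E$. There are two cases.

*Case 1.* $E_0$ lies in $R_+(N)$. Then it is a bigon between $\partial Q$ and $\partial S$. Push $\partial Q$ across it, together with any parts of $\partial Q$ inside it. This lowers $|\partial Q\cap\partial S|$.

*Case 2.* $E_0$ lies in $S$. Then $Q\cap E_0$ is a non-empty union of arcs with endpoints on $\beta$. An outermost one cuts off a half-disc for $Q$ with base in $\beta$. The corresponding modification lowers $|\partial Q\cap\partial S|$.

Each case contradicts the choice of $Q$. $\square$

Applying Lemmas 6.2, 6.1 and 5.2 at each step of a taut sequence gives the following. We also use the fact that an isotopy of a knot in $N_S$ is an isotopy in $N$.

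**Corollary 6.3.** *Let $N_1\to\dots\to N_n$ be a taut sequence, and let $Q$ be admissible in $N_1$. There is an admissible surface $Q_n$ in $N_n$ such that $w(Q)\le w(Q_n)$ for any knot in $N_n$, and*
$$|e_v(Q)-e_{v_n}(Q_n)|\le i(Q)-i(Q_n)$$
*whenever $v$ is induced by a field $v_n$ on $N_n$.*

**Lemma 6.4.** *Let $v$ be induced by a field on the balls at the end of a hierarchy for $N$. Then $|e_v(Q)|\le i(Q)$ for every admissible $Q$.*

*Proof.* By Corollary 6.3, we may assume that $N$ is a ball with one suture and that $Q$ is a disc meeting it in $2m\ge2$ points. We use induction on $m$.

If $m=1$, then $N_Q$ is two balls with one suture each, so Lemma 5.2 gives a field transverse to $Q$. Since $H_2(N,\partial N)=0$, Lemma 5.1(a) and (b) give $e_v(Q)=0$ for every $v$.

If $m>1$, join two different arcs of $\partial Q\cap R_+$ by an arc in $R_+$ that is otherwise disjoint from $Q$. This arc is the base of a half-disc, because $Q$ cuts $N$ into two balls. Boundary compression gives two discs $Q'$ and $Q''$, each of which meets $\gamma$. By Lemma 5.1(c) and induction,
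$$|e_v(Q)|\le i(Q')+i(Q'')+1=i(Q).\qquad\square$$

*Proof of Proposition 4.1.* Let $D$ be a meridian disc of $V$ meeting the sutures minimally. There are at least two sutures, and each meets $D$ at least twice, so $i(D)\ge1$. This is where the hypothesis $\Delta(\sigma,\mu)>1$ is needed.

With either orientation, $D$ decomposes $V$ into a ball with one suture. These two hierarchies for $N_n$ induce fields $v_+$ and $v_-$ on $N_n$. Write $e_\pm$ for $e_{v_\pm}$, and set $e=\frac12(e_++e_-)$. By Lemma 5.1(a), $e_\pm(D)=\mp i(D)$.

Let $F$ be a connected admissible surface in $N_n$. Lemma 6.4 gives $|e_\pm(F)|\le i(F)$, and hence $|e(F)|\le i(F)$. If $F$ is a meridian disc of $V$, then $[F]=\pm[D]$, and Lemma 5.1(b) gives $|e_+(F)-e_-(F)|=2i(D)$. In that case
$$|e(F)|+1\le|e(F)|+i(D)=\max\{|e_+(F)|,|e_-(F)|\}\le i(F).$$

An admissible surface in $V$ consists of meridian discs and boundary-parallel discs and annuli. The core can be isotoped to meet each meridian disc once and to miss the other components. Summing over components, we obtain
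$$|e(Q)|+w(Q)\le i(Q)\tag{$*$}$$
for every admissible $Q$ in $N_n$.

Now let $v_\pm$ also denote the induced fields on $N$, and define $e$ there by the same average. By Corollary 6.3, $(*)$ holds for every admissible $Q$ in $N$. Both fields are positively transverse to $S_1$, so $e(S_1)=-i(S_1)$. This proves (a) and, with Lemma 5.1(d), also (c).

For (b), extend $S$ to a hierarchy for $N$, and let $u$ be a field induced by it. Then $e_u(S)=-i(S)$ by Lemma 5.1(a), and $e_u(S_1)\ge-i(S_1)$ by Lemma 6.4. Since $[S]=[S_1]$, Lemma 5.1(b) gives
$$e(S)+i(S)=e(S)-e_u(S)=e(S_1)-e_u(S_1)\le0.$$
So $|e(S)|\ge i(S)$, and $(*)$ forces $w(S)=0$. $\square$

This completes the proof of Theorem 1.2.
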